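\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\OneStep}{{\sc One-Step}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

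\begin{document}

\title[Sharp Thresholds for Geometric Separation]{Sharp Thresholds and Rates for Geometric Separation by Single-Pass Alternating Thresholding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Images often contain pointlike and curvelike structures which have to be studied apart. Kutyniok showed that one wavelet thresholding step, followed by one curvelet thresholding step, separates point singularities from a singularity along a smooth curve at fine scales, for a particular family of thresholds.

We determine all thresholds for which this method succeeds, in every smoothness class from Ahlfors regular rectifiable curves to $C^\infty$ curves. For $C^\beta$ curves with $1\le\beta\le2$, the critical curvelet threshold at scale $j$ is $2^{j(3/4-1/\beta)}$. We also find the exact worst-case exponent of the separation error and, up to one boundary line, the exact range of threshold exponents in which the wavefront sets are separated. Finally, we confirm Kutyniok's conjecture that $\ell_1$ minimization separates the wavefront sets when the curve is smooth, and we show that $\ell_1$ minimization fails for some $C^{4/3}$ curves on which thresholding succeeds.
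\end{abstract}

\keywords{Thresholding. Geometric Separation. Curvelets. Radial Wavelets. Rectifiable Curves. Wavefront Set. $\ell_1$ Minimization}

\maketitle

\section{Introduction}

A picture of a neuron shows spines attached to dendrites, and a map of galaxies shows clusters joined by filaments. In both cases one image is recorded, while two are wanted: one holding the points and one holding the curves. A successful strategy is to assign to each component a frame in which it is sparse, and to let an algorithm distribute the image between the two frames; see, e.g., \cite{KL12,SED05}.

Two such algorithms have been analyzed for a continuum model of points and curves. Donoho and Kutyniok \cite{DK13} proved that $\ell_1$ minimization separates the components asymptotically. Kutyniok \cite{Kut14} proved the same for a much cheaper procedure, which goes back to Coifman and Wickerhauser \cite{CW93}: threshold the wavelet coefficients, subtract the result, and threshold the curvelet coefficients of what is left. She also showed that this procedure separates the wavefront sets.

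In this paper we ask for the limits of that procedure. Which thresholds work? How rough may the curve be? How fast does the error decay? Each answer comes with a matching counterexample. We then compare the procedure with $\ell_1$ minimization, and find that neither method dominates the other.

\subsection{The Separation Problem}

As in \cite{DK13,Kut14}, we observe $f=\cP+\cC$ on $\bR^2$, where
\[
\cP=\sum_{i=1}^P|x-y_i|^{-3/2},\qquad \cC=\int_\bT\delta_{\tau(s)}\,ds .
\]
Here $Y=\{y_1,\dots,y_P\}$ is a nonempty set of distinct points, $\bT=\bR/\bZ$, and $\tau:\bT\to\bR^2$ is a closed curve. The task is to recover $\cP$ and $\cC$ from $f$. We grade the curves by smoothness.

\begin{definition}
The class $\Gamma^1$ consists of all Lipschitz maps $\tau$ for which there is a constant $A$ with
\begin{equation}\label{eq:A}
\cC(B(x,R))\le AR\qquad\text{for all }x\in\bR^2,\ R>0 .
\end{equation}
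For $1<\beta\le\infty$, the class $\Gamma^\beta$ consists of all $\tau\in C^\beta$ with nowhere vanishing derivative. For finite $\beta$, this means that the derivative of order $\lceil\beta\rceil-1$ is H\"older continuous with exponent $\beta+1-\lceil\beta\rceil$.
\end{definition}

The classes decrease as $\beta$ grows. Curves may cross themselves and may pass through the points $y_i$. Curves in $\Gamma^1$ may have infinitely many corners and cusps. Condition \eqref{eq:A} prevents the curve from accumulating so much mass at one place that it contains a point singularity of its own.

\subsection{Wavelets and Curvelets}

We use the frames of \cite{DK13,Kut14}, with the constants fixed so that both are Parseval frames. Let $\hat g(\xi)=\int g(x)e^{-ix\cdot\xi}dx$. Let $U,V\ge0$ be smooth windows, positive exactly on $(1/2,2)$ and $(-1,1)$, respectively, with $V$ even and
\[
\sum_{j\in\bZ}U(2^{-j}r)^2=1\quad(r>0),\qquad \sum_{\ell\in\bZ}V(u-\ell)^2=1\quad(u\in\bR).
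\]
Put $a_j=2^{-j}$. The {\em radial wavelets} are indexed by $\lambda=(j,k)\in\bZ\times\bZ^2$ and given by
\[
\hat\psi_\lambda(\xi)=a_jU(a_j|\xi|)e^{-ib_\lambda\cdot\xi},\qquad b_\lambda=a_jk .
\]
For $j\ge2$ let $\vartheta_j=\pi2^{-\lfloor j/2\rfloor}$. The {\em curvelets} are indexed by $\eta=(j,k,\ell)$ with $k\in\bZ^2$ and $0\le\ell<2^{\lfloor j/2\rfloor}$. They have orientation $\theta_\eta=\ell\vartheta_j$ and axes $n_\eta=(\cos\theta_\eta,\sin\theta_\eta)$, $e_\eta=(-\sin\theta_\eta,\cos\theta_\eta)$, and are given by
\[
\hat\gamma_\eta(\xi)=\tfrac12a_j^{3/4}U(a_j|\xi|)\,V\Big(\frac{\omega-\theta_\eta}{\vartheta_j}\Big)e^{-ib_\eta\cdot\xi},\qquad
b_\eta=a_jk_1n_\eta+\tfrac14\sqrt{a_j}\,k_2e_\eta .
\]
Here $\omega$ is the polar angle of $\xi$, and $\omega-\theta_\eta$ is reduced modulo $\pi$ to $[-\pi/2,\pi/2)$. At the scales $j\le1$ we complete the curvelet system by the wavelets. All atoms are real. Each Fourier transform is supported in a fundamental rectangle of the lattice dual to the lattice of centers. Fourier series on these rectangles therefore show that both systems are Parseval frames of $L^2(\bR^2)$.

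Let $\hat F_j(\xi)=U(a_j|\xi|)$, and write $f_j=F_j\star f=\cP_j+\cC_j$ for the subband at scale $j\ge j_0$, where $j_0$ is a fixed large integer.

\subsection{Separation via Thresholding}

The algorithm \OneStep{} is recalled in Figure \ref{fig:alg}. As in its abstract version in \cite[Section 5.1]{Kut14}, all atoms of each frame take part. Only scales within distance $2$ of $j$ contribute.

\begin{figure}[ht]
\centering
\framebox{\begin{minipage}{5.3in}
\vspace*{0.2cm}
{\sc \underline{One-Step}}\\[1ex]
{\bf Input:} the subband $f_j$ and thresholds $t_1=t_{1,j}>0$, $t_2=t_{2,j}>0$.
\begin{itemize}
\item[1)] Select $\cT_{1,j}=\{\lambda:|\ip{f_j}{\psi_\lambda}|\ge t_1\}$.
\item[2)] Form $W_j=\sum_{\lambda\in\cT_{1,j}}\ip{f_j}{\psi_\lambda}\psi_\lambda$ and $\cR_j=f_j-W_j$.
\item[3)] Select $\cT_{2,j}=\{\eta:|\ip{\cR_j}{\gamma_\eta}|\ge t_2\}$.
\item[4)] Form $C_j=\sum_{\eta\in\cT_{2,j}}\ip{\cR_j}{\gamma_\eta}\gamma_\eta$.
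\end{itemize}
{\bf Output:} the estimates $W_j$ of $\cP_j$ and $C_j$ of $\cC_j$.
\vspace*{0.2cm}
\end{minipage}}
\caption{Single-pass alternating thresholding with general thresholds.}
\label{fig:alg}
\end{figure}

The relative separation error is
\[
\cE_j=\frac{\norm{W_j-\cP_j}_2+\norm{C_j-\cC_j}_2}{\norm{\cP_j}_2+\norm{\cC_j}_2}.
\]
Theorem 1.1 of \cite{Kut14} states that $\cE_j\to0$ for a sufficiently regular curve when
\begin{equation}\label{eq:kut}
t_{1,j}=2^{\eps j},\qquad t_{2,j}=2^{j(1/4-\eps)},
\end{equation}
with $0<\eps<1/64$. Our first result characterizes all thresholds that work.

\begin{theorem}\label{thm:range} {\sc Range of Asymptotic Separation.}
Let $1\le\beta\le\infty$, and let $(t_{1,j})$, $(t_{2,j})$ be arbitrary positive sequences. Then $\cE_j\to0$ for every $\cP$ and every $\tau\in\Gamma^\beta$ if and only if
\[
t_{1,j}\to\infty,\qquad t_{1,j}=o(2^{j/2}),\qquad
t_{2,j}=\begin{cases}O(2^{-j/4}),&\beta=1,\\ o(2^{j(3/4-1/\beta)}),&1<\beta\le2,\\ o(2^{j/4}),&2\le\beta\le\infty.\end{cases}
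\]
\end{theorem}

The second result gives the speed of convergence.

\begin{theorem}\label{thm:rate} {\sc Exact Rate of Separation.}
Let $1\le\beta\le\infty$, $t_{1,j}=2^{\alpha_1j}$ and $t_{2,j}=2^{\alpha_2j}$, where $0<\alpha_1<\frac12$ and $\alpha_2<\frac34-\max\{\frac12,\frac1\beta\}$. Let $\kappa$ be the point of $[\frac12,1]$ closest to $\kappa^*=(\frac74-\alpha_2)/(\beta+1)$, and put
\[
\rho=\min\{\tfrac12-\alpha_1,\ \tfrac34-\alpha_2-\kappa\}.
\]
Then $\rho>0$, and
\[
\limsup_{j\to\infty}\ \tfrac1j\log_2\cE_j\le-\rho
\]
for every $\cP$ and every $\tau\in\Gamma^\beta$. Equality holds for some $\cP$ and some $\tau\in\Gamma^\beta$.

Moreover, for any two threshold sequences whatsoever, there are $\cP$ and $\tau\in\Gamma^\infty$ with $\limsup_j2^{j/2}\cE_j=\infty$.
\end{theorem}

For the thresholds \eqref{eq:kut}, separation thus holds on $\Gamma^\beta$ precisely when $0<\eps<1/2$ and $\beta>2/(1+2\eps)$. For $\eps<1/64$, the exact exponent is $\eps$ on $\Gamma^\infty$ and $2\eps/3$ on $\Gamma^2$. With other thresholds, exponents arbitrarily close to $1/2$ are reached on all of $\Gamma^1$. No thresholds give more than $1/2$, even on $\Gamma^\infty$.

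\subsection{Wavefront Set Separation}

Summing over the scales gives
\[
\tilde P=\sum_{j\ge j_0}F_j\star W_j,\qquad \tilde C=\sum_{j\ge j_0}F_j\star C_j .
\]
All distributions here are real, so we regard wavefront sets \cite{Hor} as sets of pairs of a position and an orientation modulo $\pi$. The set $WF(\cP)$ consists of all orientations over $Y$. For a simple smooth curve, $WF(\cC)$ consists of the normal orientations along the curve. Lowering $t_2$ improves the bounds on $\cE_j$, but at some point it lets traces of $\cP$ into $\tilde C$. The next theorem locates that point.

\begin{theorem}\label{thm:WF} {\sc Range of Wavefront Set Separation.}
Let $\tau\in\Gamma^\infty$ be simple, and let $t_{1,j}=2^{\alpha_1j}$, $t_{2,j}=2^{\alpha_2j}$ with $0<\alpha_1<\frac12$ and $\alpha_2<\frac14$. Let $\delta>0$.
\begin{itemize}
\item[(i)] We have $WF(\tilde P)=WF(\cP)$, and $\dist(b_\lambda,Y)=O(2^{-j(1-\delta)})$ for $\lambda\in\cT_{1,j}$.
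\item[(ii)] If $\alpha_2>\alpha_1-\frac14$, then $WF(\tilde C)=WF(\cC)$, and each pair $(b_\eta,\theta_\eta)$ with $\eta\in\cT_{2,j}$ lies within $O(2^{-j(1/2-\delta)})$ of $WF(\cC)$.
\item[(iii)] If $\alpha_2<\alpha_1-\frac14$, there is a point $y$ off the curve such that, for $\cP=|x-y|^{-3/2}$, the distribution $\tilde C$ is singular at $y$.
\end{itemize}
\end{theorem}

This extends Theorems 1.2 and 1.3 of \cite{Kut14}. In the family \eqref{eq:kut}, the wavefront sets are separated for $0<\eps<1/4$, and in general not for $1/4<\eps<1/2$. By taking $\alpha_1$ small and $\alpha_2$ just above $\alpha_1-1/4$, one obtains wavefront set separation together with an exponent close to $1/2$.

\subsection{Comparison with $\ell_1$ Minimization}

The method of \cite{DK13} chooses a minimizer $(W_j^\star,C_j^\star)$ of
\begin{equation}\label{eq:l1}
\sum_\lambda|\ip{W}{\psi_\lambda}|+\sum_\eta|\ip{C}{\gamma_\eta}|\qquad\text{subject to } W+C=f_j,\quad W,C\in L^2 .
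\end{equation}
In \cite[Section 1.4]{Kut14} it is suggested that this method should also separate the wavefront sets, and the question is left open.

\begin{theorem}\label{thm:l1} {\sc Smooth and Rough Curves under $\ell_1$ Minimization.}
For any choice of minimizers of \eqref{eq:l1}, the following hold.
\begin{itemize}
\item[(i)] If $\tau\in\Gamma^\infty$, then $\norm{W_j^\star-\cP_j}_2=\norm{C_j^\star-\cC_j}_2=O(2^{-jN})$ for every $N$. Hence $\sum_jF_j\star W_j^\star$ and $\sum_jF_j\star C_j^\star$ differ from $\cP$ and $\cC$ by $C^\infty$ functions, and their wavefront sets are $WF(\cP)$ and $WF(\cC)$.
\item[(ii)] There is a simple curve $\tau\in\Gamma^{4/3}$ for which the relative separation error of $(W_j^\star,C_j^\star)$ does not tend to zero, whatever $\cP$ is.
\end{itemize}
\end{theorem}

So $\ell_1$ minimization is far more accurate than \OneStep{} on smooth curves, whereas \OneStep{} handles curves on which $\ell_1$ minimization breaks down.

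\subsection{Earlier Work and Remaining Questions}

The closest work is \cite{DK13,Kut14}, from which the model, the frames and the algorithms are taken. Both papers reduce the curve to a straight segment by diffeomorphisms and then use cluster coherence. Later work on separation has mainly developed the $\ell_1$ method. Guo and Labate \cite{GL15} treat piecewise linear singularities in three dimensions, and Do \cite{Do22} treats several components and missing data. Do and Goe{\ss}mann \cite{DG21} propose $\ell_1$ minimization with $\alpha$-shearlets for $C^\beta$ curves, $1<\beta\le2$. They carry out their estimates for a smoothly weighted straight segment and refer to \cite{DK13} for the passage to curves. Thresholding has also been analyzed for inpainting \cite{KKZ14}. We are not aware of earlier necessary conditions or sharp rates for \OneStep.

Our upper bounds for \OneStep{} use neither diffeomorphisms nor cluster coherence. They rest on the quantity $\sum\min\{|d_\eta|,t\}^2$, familiar as the ideal risk of Donoho and Johnstone \cite{DJ94}. Cutting a curve into nearly straight arcs is a standard device in curvelet approximation \cite{CD04}, and the arc length $2^{-j/\beta}$ is the one underlying $\alpha$-curvelets \cite{GKKS16}. Theorem \ref{thm:l1}(i) is a short consequence of the cluster coherence argument of \cite{DK13}, once the coefficients outside the clusters are known to decay faster than any power. Decay of this kind for straight segments has been used before, for instance in \cite{GK14}.

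We do not decide the boundary case $\alpha_2=\alpha_1-1/4$ in Theorem \ref{thm:WF}. Nor do we determine the exact smoothness above $4/3$ from which $\ell_1$ minimization succeeds.

\section{Phase Space Viewpoint}\label{sec:phase}

From now on $a=2^{-j}$, $j$ is large, $\br u=1+|u|$, and $N$ is an arbitrarily large integer. Constants in $\lesssim$ do not depend on $j$, on the indices of atoms, or on the thresholds. Unless we say otherwise, they may depend on the signal and on auxiliary parameters such as $N$, $r$ and $\delta$. We put $E_j=\cP_j-W_j$ and
\[
p_\lambda=\ip{\cP_j}{\psi_\lambda},\qquad q_\lambda=\ip{\cC_j}{\psi_\lambda},\qquad
d_\eta=\ip{\cC_j}{\gamma_\eta},\qquad z_\eta=\ip{E_j}{\gamma_\eta}.
\]
The sequences $p,q,d$ are supported on the scales $j-1,j,j+1$. The sequence $z$ is supported on the set $\Delta_j^*$ of curvelet indices of scale $j-2,\dots,j+2$. With $H_t(x)=x1_{\{|x|\ge t\}}$ we have
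\[
W_j=\sum_\lambda H_{t_1}(p_\lambda+q_\lambda)\psi_\lambda,\qquad \cR_j=\cC_j+E_j,\qquad C_j=\sum_\eta H_{t_2}(d_\eta+z_\eta)\gamma_\eta .
\]
Synthesis in a Parseval frame is a contraction from $\ell_2$ to $L^2$. In particular, $W_j$, $\cR_j$ and $C_j$ have norm at most $\norm{f_j}_2$.

\subsection{Localization of the Atoms}

Let $\tilde\gamma_\eta=F_j\star\gamma_\eta$, so that $d_\eta=\int\tilde\gamma_\eta(\tau(s))\,ds$. Define
\[
|x|_\eta=\frac{|x\cdot n_\eta|}{a}+\frac{|x\cdot e_\eta|}{\sqrt a},\qquad\text{so that}\qquad \frac{|x|}{\sqrt a}\le|x|_\eta\le\frac{2|x|}{a}.
\]
Let $\eta\in\Delta_j^*$, and let $g_\eta$ be any of $\gamma_\eta$, $\tilde\gamma_\eta$, $a\partial_2\tilde\gamma_\eta$. After the substitution $\xi=\zeta_1n_\eta/a+\zeta_2e_\eta/\sqrt a$, the functions $a^{-3/4}e^{ib_\eta\cdot\xi}\hat g_\eta$ form a bounded subset of $C_c^\infty$. Therefore
\begin{gather}
|\partial^\nu g_\eta(x)|\lesssim a^{-3/4-|\nu|}\br{|x-b_\eta|_\eta}^{-N},\qquad \norm{\hat g_\eta}_1\lesssim a^{-3/4},\label{eq:decay}\\
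\tfrac1{16}\le a|\xi\cdot n_\eta|\le8,\qquad|\xi\cdot e_\eta|\lesssim a^{-1/2}\qquad\text{for }\xi\in\supp\hat g_\eta .\label{eq:supp}
\end{gather}
Likewise, for wavelets of scale within $2$ of $j$, the functions $\psi_\lambda$ and $F_j\star\psi_\lambda$ are $\lesssim a^{-1}\br{|x-b_\lambda|/a}^{-N}$, and each derivative costs a factor $1/a$. Multiplying these bounds and integrating gives
\begin{equation}\label{eq:cross}
|\ip{\psi_\lambda}{\gamma_\eta}|\lesssim a^{1/4}\br{|b_\lambda-b_\eta|_\eta}^{-N}.
\end{equation}
There are $O(a^{-1/2})$ orientations in $\Delta_j^*$. For a fixed scale and orientation, $\sum_k\br{|x-b_\eta|_\eta}^{-3}\lesssim1$ uniformly in $x$.

We call coefficients {\em negligible} on a set of indices if they are $O(a^N\br{b}^{-N})$ there for every $N$, where $b$ is the center of the atom. Their $\ell_1$ and $\ell_2$ norms on this set are then $O(a^N)$ for every $N$.

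\subsection{Points and Curves in Phase Space}

The Fourier transform of $|x|^{-3/2}$ is a positive multiple of $|\xi|^{-1/2}$. Hence $\norm{\cP_j}_2\asymp a^{-1/2}$, and for $\lambda$ of scale $j+m$,
\begin{equation}\label{eq:p}
p_\lambda=a^{-1/2}\sum_iG_m\big((b_\lambda-y_i)/a\big),\qquad m=-1,0,1 .
\end{equation}
Here the $G_m$ are fixed radial, real analytic Schwartz functions with $G_m(0)>0$. In particular, $\norm p_r\lesssim a^{-1/2}$ for every $r>0$.

For a measure $0\le\nu\le\cC$, put $M_\nu(x)=a^{-2}\int\br{|x-y|/a}^{-3}d\nu(y)$. Then $\norm{M_\nu}_1\lesssim\nu(\bR^2)$. Summing \eqref{eq:A} over dyadic annuli gives $\norm{M_\nu}_\infty\lesssim A/a$. Thus
\begin{equation}\label{eq:M}
\norm{M_\nu}_2\lesssim\big(A\,\nu(\bR^2)/a\big)^{1/2}.
\end{equation}
The same summation and the decay of the atoms give
\begin{equation}\label{eq:q}
\norm{\cC_j}_2\lesssim(A/a)^{1/2},\qquad\norm q_\infty\lesssim A,\qquad\norm q_1\lesssim a^{-1},\qquad\norm d_\infty\lesssim Aa^{-1/4}.
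\end{equation}
The constants in \eqref{eq:M} and \eqref{eq:q} depend only on the windows. It follows that
\[
\cE_j\asymp\sqrt a\,\big(\norm{E_j}_2+\norm{C_j-\cC_j}_2\big).
\]

For smooth curves, the coefficients concentrate near the wavefront set. Fix $0<\delta<1/4$, and let
\[
J_\eta=\{s\in\bT:|\tau(s)-b_\eta|\le a^{1/2-\delta}\}.
\]
The following lemma is proved in Section \ref{sec:proofs}.

\begin{lemma}\label{lem:osc}
Let $\tau\in\Gamma^\infty$, $\chi\in C^\infty(\bT)$ and $\varpi=\varpi_j\in\bR$, with $\chi$ supported in an arc if $\varpi\ne0$. Then $\int\chi(s)e^{i\varpi s}g_\eta(\tau(s))\,ds$ is negligible on the set of those $\eta\in\Delta_j^*$ for which
\[
|\varpi+\xi\cdot\tau'(s)|\ge a^{-1/2-\delta}\qquad\text{for all }s\in J_\eta,\ \xi\in\supp\hat\gamma_\eta .
\]
\end{lemma}

Define the clusters
\begin{align*}
\cS_{1,j}&=\{\lambda\text{ of scale }j-1,j,j+1:\ \dist(b_\lambda,Y)\le a^{1-\delta}\},\\
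\cS_{2,j}&=\{\eta\text{ of scale }j-1,j,j+1:\ |\tau'(s)\cdot n_\eta|\le a^{1/2-2\delta}\text{ for some }s\in J_\eta\}.
\end{align*}
By \eqref{eq:p}, and by Lemma \ref{lem:osc} with $\varpi=0$ together with \eqref{eq:supp},
\begin{equation}\label{eq:clusters}
p\text{ is negligible off }\cS_{1,j},\qquad d\text{ is negligible off }\cS_{2,j}\text{ if }\tau\in\Gamma^\infty .
\end{equation}

\subsection{Road Map to the Critical Threshold}

The following picture guides the proofs. A $C^\beta$ curve is straight to within $a$ along arcs of length $L=a^{1/\beta}$. For $\beta<2$, such an arc is shorter than a curvelet. It excites about $\sqrt a/L$ orientations, with coefficients of size $La^{-3/4}$. This size is the critical threshold $2^{j(3/4-1/\beta)}$. Conversely, a ripple of wavelength $L$ and height $\eps a$ moves a part of $\cC_j$ of relative norm $\eps$ into coefficients of size $\eps La^{-3/4}$. That part is lost if $t_2$ is larger than this size.

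To pass from sizes of coefficients to errors, we use three scalar inequalities.

\begin{lemma}\label{lem:scalar}
Let $x,z\in\bR$ and $t>0$.
\begin{itemize}
\item[(a)] $|H_t(x+z)-x|\le\min\{|x|,t\}+|z|$.
\item[(b)] If $|z|\le t/2$, then $|H_t(x+z)-x|\le\min\{|x|,2t\}$.
\item[(c)] If $|x|\le t/2$, then $|H_t(x+z)|\le2|z|$.
\end{itemize}
\end{lemma}

\begin{proof}
If $|x+z|<t$, the left side of (a) and (b) is $|x|$, and $|x|\le t+|z|$; the left side of (c) is zero. If $|x+z|\ge t$, the left side of (a) and (b) is $|z|$. In this case the hypothesis of (b) gives $|z|\le t/2\le|x|$, and the hypothesis of (c) gives $|x|\le t/2\le|z|$.
\end{proof}

\section{The Thresholded Wavelet Coefficients}\label{sec:wav}

\subsection{Estimates for the First Step}

By \eqref{eq:q}, the hypothesis of the next result holds for large $j$ whenever $t_{1,j}\to\infty$.

\begin{proposition}\label{prop:first}
Let $\tau\in\Gamma^1$, $t_1\ge2\norm q_\infty$ and $0<\delta<1$. Then
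\begin{gather}
\norm{E_j}_2\lesssim t_1^{1-\delta}a^{-\delta/2},\qquad\norm z_\infty\lesssim a^{1/4}t_1^{1-\delta}a^{-\delta/2},\label{eq:E}\\
|z_\eta|\lesssim a^{-1/4}\sum_i\br{|b_\eta-y_i|_\eta}^{-N}.\label{eq:z}
\end{gather}
Moreover, with $D_j(t)=\norm{\min\{|d|,t\}}_2$,
\begin{equation}\label{eq:master}
\cE_j\lesssim(t_1\sqrt a)^{1-\delta}+\sqrt a\,D_j(t_2).
\end{equation}
\end{proposition}

\begin{proof}
We have $E_j=\sum w_\lambda\psi_\lambda$ with $w_\lambda=p_\lambda-H_{t_1}(p_\lambda+q_\lambda)$. Lemma \ref{lem:scalar}(b) gives $|w_\lambda|\le\min\{|p_\lambda|,2t_1\}$. Hence
\[
\norm w_1\le(2t_1)^{1-\delta}\norm p_\delta^\delta\lesssim t_1^{1-\delta}a^{-\delta/2}.
\]
This and \eqref{eq:cross} prove \eqref{eq:E}. The bound $|w_\lambda|\le|p_\lambda|$, together with \eqref{eq:p} and \eqref{eq:cross}, proves \eqref{eq:z}. Finally, Lemma \ref{lem:scalar}(a) gives $\norm{C_j-\cC_j}_2\le D_j(t_2)+\norm{E_j}_2$, and \eqref{eq:master} follows.
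\end{proof}

\subsection{A Lower Bound from Discontinuity}

In a redundant frame, the discarded coefficients could cancel in the synthesis. To obtain a lower bound nevertheless, we use that $W_j$ jumps when the point moves. Let $\Pi_j$ be the orthogonal projection onto the frequencies $2^j\le|\xi|\le2^{j+1}$, and put
\[
Z_j=\Pi_j(F_j\star E_j+F_{j+1}\star E_{j+1}).
\]

\begin{proposition}\label{prop:jump}
Let $\tau\in\Gamma^1$, $t_{1,j}\to\infty$ and $t_{1,j}=o(2^{j/2})$. There are $c>0$ and a dense set of points $y\in\bR^2$ such that, for $\cP=|x-y|^{-3/2}$, we have $\norm{Z_j}_2\ge c\,t_{1,j}$ for infinitely many $j$.
\end{proposition}

\begin{proof}
By Baire's theorem it suffices to show the following. Given an open disc $O$, for every large $j$ the inequality holds on a nonempty open set of $y\in O$.

Consider a wavelet coefficient of $f_{j'}$, $j'\in\{j,j+1\}$, as a function of $y$. By \eqref{eq:p} it is a real analytic function of the distance from $y$ to the center of the atom. Its limit at infinity has modulus less than $t_{1,j'}/2$. So its modulus equals $t_{1,j'}$ only on finitely many circles around that center, one of which may be a point. Only finitely many of all these circles meet $O$. Off the circles, $Z_j$ depends continuously on $y$ in $L^2$.

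Choose $\lambda=(j+1,k)$ with $k_1$ odd and $b_\lambda$ within $2a$ of the center of $O$. The modulus of $\ip{f_j}{\psi_\lambda}$ exceeds $t_{1,j}$ at $y=b_\lambda$, and is smaller than $t_{1,j}$ for $|y-b_\lambda|\ge\sqrt a$. Hence there is a circle in $O$ around $b_\lambda$ across which $\lambda$ leaves $\cT_{1,j}$. Cross it radially at a point which lies on no circle with a different center. Only atoms centered at $b_\lambda$ can then enter or leave $\cT_{1,j}$ and $\cT_{1,j+1}$. Since $k_1$ is odd, these atoms have scale at least $j+1$, and those of scale $j+2$ are annihilated by $\Pi_j$. The two one-sided limits of $Z_j$ therefore differ by
\[
\Pi_j(\pm t_{1,j}F_j\star\psi_\lambda+\sigma F_{j+1}\star\psi_\lambda)\qquad\text{for some }\sigma\in\bR .
\]
The functions $U(r)U(r/2)$ and $U(r/2)^2$ are linearly independent on $(1,2)$. By scaling, the difference has norm at least $3c\,t_{1,j}$, with $c$ depending only on $U$. On one side of the circle we thus find a point, off all circles, at which $\norm{Z_j}_2>c\,t_{1,j}$. By continuity this persists on an open set.
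\end{proof}

\section{The Thresholded Curvelet Coefficients}\label{sec:curv}

\subsection{Cutting the Curve into Short Arcs}

We replace the curve on each short arc by a polynomial. The coefficients of one polynomial arc are controlled by the next lemma, which is proved in Section \ref{sec:proofs}.

\begin{lemma}\label{lem:arc}
Let $a\le L\le\sqrt a$, $I=[s_0-L,s_0+L]$, and let $\chi_0\in C_c^\infty(-1,1)$ be fixed. Let $T:I\to\bR^2$ be smooth, with $|T^{(k)}|\le B_k$ for $k\ge1$ and $|T'(s_0)|\ge B_0>0$. Then, for $0<r\le1$,
\begin{equation}\label{eq:arc}
\sum_\eta\Big|\int\chi_0\Big(\frac{s-s_0}L\Big)\tilde\gamma_\eta(T(s))\,ds\Big|^r\lesssim\frac{\sqrt a}L\,(La^{-3/4})^r ,
\end{equation}
with a constant depending on $T$ only through the numbers $B_k$. If $L=a$, then \eqref{eq:arc} holds for every Lipschitz map $T$, with a constant depending on $T$ only through its Lipschitz constant.
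\end{lemma}

\begin{proposition}\label{prop:D}
Let $0<\delta\le1/2$ and $t>0$.
\begin{itemize}
\item[(i)] If $\tau\in\Gamma^1$, then $\sqrt a\,D_j(t)\lesssim(ta^{-1/4})^{1-\delta}$.
\item[(ii)] If $\tau\in\Gamma^\beta$ with $1<\beta<\infty$, and $a\le L\le\min\{a^{1/2},a^{1/\beta}\}$, then
\[
\sqrt a\,D_j(t)\lesssim(ta^{3/4}/L)^{1-\delta}+L^\beta/a ,
\]
with a constant independent of $L$.
\item[(iii)] If $\tau\in\Gamma^1$ and $t_j=O(a^{1/4})$, then $\sqrt a\,D_j(t_j)\to0$.
\end{itemize}
\end{proposition}

\begin{proof}
Rounding down, we may assume that $L$ is a power of $2$. Let $s_n=nL$ and $I_n=[s_n-L,s_n+L]$, and let $\chi_n(s)=\chi_0((s-s_n)/L)$ be a nonnegative partition of unity on $\bT$. Suppose that, for some or all $n$, we have maps $T_n$ on $I_n$ satisfying \eqref{eq:arc} uniformly. Put
\[
\cC'_j(x)=\sum_n\int\chi_n(s)F_j(x-T_n(s))\,ds,\qquad u_\eta=\ip{\cC_j'}{\gamma_\eta}.
\]
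With $r=2\delta$, the $r$-triangle inequality gives $\norm u_r^r\lesssim\sqrt aL^{-2}(La^{-3/4})^r$. Also $\min\{|u_\eta|,t\}^2\le t^{2-r}|u_\eta|^r$ and $\min\{|d_\eta|,t\}\le\min\{|u_\eta|,t\}+|d_\eta-u_\eta|$. Hence
\begin{equation}\label{eq:split}
\sqrt a\,D_j(t)\lesssim(ta^{3/4}/L)^{1-\delta}+\sqrt a\,\norm{\cC_j-\cC_j'}_2 .
\end{equation}

For (i), take $L=a$ and $T_n=\tau$. For (ii), let $T_n$ be the Taylor polynomial of $\tau$ at $s_n$ of degree $\lceil\beta\rceil-1$. Then $|\tau-T_n|\lesssim L^\beta\le a$ on $I_n$. The mean value theorem gives $|\cC_j-\cC_j'|\lesssim(L^\beta/a)M_\cC$, and \eqref{eq:M} completes the proof of (ii).

For (iii), note first that $|\tau'|\ge2/A$ almost everywhere. Indeed, if $\tau$ is differentiable at $s$ and $v>|\tau'(s)|$, then $\tau([s-h,s+h])\subset B(\tau(s),vh)$ for small $h$, so $2h\le Avh$. Take $L=Qa$, with $Q$ a large fixed power of $2$. Let $v_n$ be the mean of $\tau'$ on $I_n$, and put
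\[
T_n(s)=\tau(s_n)+(s-s_n)v_n,\qquad\eps_n=\int_{I_n}|\tau'-v_n|\,ds .
\]
By continuity of translation in $L^1$, $\sum_n\eps_n\to0$ as $j\to\infty$. We use only those $n$ for which $\eps_n\le a/Q$. For them, $|\tau-T_n|\le a/Q$ on $I_n$, and $|v_n|\ge2/A-\eps_n/(2L)\ge1/A$. The other intervals have total length at most $2Q^2\sum_n\eps_n$, so they carry a part $\nu\le\cC$ of mass $o(1)$. Thus
\[
|\cC_j-\cC_j'|\lesssim Q^{-1}M_\cC+M_\nu .
\]
By \eqref{eq:M} and \eqref{eq:split} with $\delta=1/2$, we obtain $\limsup_j\sqrt a\,D_j(t_j)\lesssim Q^{-1/2}$, with a constant independent of $Q$. Let $Q\to\infty$.
\end{proof}

\subsection{Curves with Ripples}

The next proposition produces a single curve which carries ripples at infinitely many scales. It is proved in Section \ref{sec:proofs}.

\begin{proposition}\label{prop:ripple}
For $0<\delta<1/4$ there is $\eps_0>0$ with the following property. Let $1\le\beta<\infty$ and $B>0$. For $j$ in an infinite set $\cJ$, let $L=L_j$ and $\eps=\eps_j$ satisfy
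\[
L/a\to\infty,\qquad L\le a^{1/2+2\delta},\qquad a^B\le\eps\le\eps_0,\qquad\eps a=o(L^\beta).
\]
If $1<\beta<2$, the last condition may be weakened to $\eps a=O(L^\beta)$. Then there is a simple curve $\tau\in\Gamma^\beta$ such that, for infinitely many $j\in\cJ$, there are a function $h\in L^2$ and a set $\cS\subset\Delta_j^*$ for which, with $h_\eta=\ip h{\gamma_\eta}$,
\begin{itemize}
\item[(a)] $\norm h_2\lesssim a^{-1/2}$ and $|\ip{\cC_j}h|\gtrsim\eps/a$;
\item[(b)] $\sum_{\eta\in\cS}|h_\eta|\le\eps a$;
\item[(c)] $|h_\eta|\lesssim La^{-3/4}$ and $|d_\eta|\lesssim\eps La^{-3/4}$ for $\eta\notin\cS$.
\end{itemize}
The constants in {\rm(a)} and {\rm(c)} depend only on $\delta$ and the windows.
\end{proposition}

\begin{corollary}\label{cor:ripple}
There is $c_0>0$, depending only on $\delta$ and the windows, such that the following holds. If in addition $\eps La^{-3/4}\le c_0t_2$ for $j\in\cJ$, then for this curve $\cE_j\gtrsim\eps$ for infinitely many $j\in\cJ$, whatever $\cP$ and $t_1$ are.
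\end{corollary}

\begin{proof}
For small $c_0$, (c) gives $|d_\eta|\le t_2/2$ off $\cS$. We use Lemma \ref{lem:scalar}(c) off $\cS$, and (b) with $\norm{d+z}_\infty\le\norm{f_j}_2\lesssim a^{-1/2}$ on $\cS$. This yields
\[
|\ip{C_j}h|\le2\norm{E_j}_2\norm h_2+O(\eps\sqrt a).
\]
By (a), it follows that $\norm{C_j-\cC_j}_2+2\norm{E_j}_2\gtrsim\eps a^{-1/2}$.
\end{proof}

\subsection{Curves with Tilted Segments}

The ripples needed for a sharp bound at $L=\sqrt a$ would destroy the smoothness of the curve. For smooth curves we use another effect. A slightly tilted segment can be arranged so that, in one orientation, only isolated curvelets survive the threshold. Their sum leaks into frequencies at which $\cC_j$ vanishes. The proof is again in Section \ref{sec:proofs}.

\begin{proposition}\label{prop:tilt}
Let $t_{1,j}=2^{\alpha_1j}$ and $t_{2,j}=2^{\alpha_2j}$, with $\alpha_1>0$ and $\alpha_2<1/4$. There are $\cP$ and a simple curve $\tau\in\Gamma^\infty$ such that $\cE_j\ge j^{-1}t_2a^{1/4}$ for infinitely many $j$.
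\end{proposition}

\section{Asymptotic Separation}\label{sec:sep}

\subsection{Proof of Theorem \ref{thm:range}: Sufficiency}

By \eqref{eq:master}, it is enough to show that $\sqrt a\,D_j(t_2)\to0$. For $\beta=1$ this is Proposition \ref{prop:D}(iii). For $1<\beta\le2$, apply Proposition \ref{prop:D}(ii) with $L=\sigma a^{1/\beta}$ and fixed $0<\sigma<1$. This gives $\limsup_j\sqrt a\,D_j(t_2)\lesssim\sigma^\beta$, and we let $\sigma\to0$. For $\beta>2$, use $\Gamma^\beta\subset\Gamma^2$.\qed

\subsection{Proof of Theorem \ref{thm:range}: Necessity}

Suppose that one of the conditions fails. In each case below, $j$ runs through a subsequence along which it fails, and $\cP=|x|^{-3/2}$.

\smallskip
{\em Case 1: $t_1\le K$ for a constant $K$.} Let $\tau$ be a circle of radius $R$, traversed at constant speed. Then $|\hat\cC(\xi)|=|J_0(R|\xi|)|$, and the asymptotics of the Bessel function $J_0$ give $\norm{\cC_j}_2^2\sim c/(Ra)$, with $c>0$ independent of $R$. On the other hand, by \eqref{eq:q},
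\[
\norm{\cR_j}_2^2\le\sum_{\lambda\notin\cT_{1,j}}|p_\lambda+q_\lambda|^2\le K(\norm p_1+\norm q_1)\lesssim K/a ,
\]
uniformly in $R$. For small $R$, the function $E_j=\cR_j-\cC_j$ therefore has norm $\gtrsim a^{-1/2}$.

\smallskip
{\em Case 2: $t_1\ge\sigma a^{-1/2}$ for some $\sigma>0$.} Take any smooth curve. The numbers $G_0(k)$, $k\in\bZ^2$, are the Fourier coefficients of a nonzero function on $[-\pi,\pi]^2$ which vanishes on an open set. So infinitely many of them are nonzero, and we can fix $k$ with $0<|G_0(k)|<\sigma/2$. For large $j$ we have $(j,k)\notin\cT_{1,j}$, and hence
\[
\ip{E_j}{\cP_j}=\sum_{\lambda\notin\cT_{1,j}}p_\lambda^2-\sum_{\lambda\in\cT_{1,j}}q_\lambda p_\lambda\ge G_0(k)^2a^{-1}-O(a^{-1/2}).
\]
Again $\norm{E_j}_2\gtrsim a^{-1/2}$.

\smallskip
{\em Case 3: $\beta\ge2$ and $t_2\ge\sigma a^{-1/4}$ for some $\sigma>0$.} A circle of radius $R$ satisfies \eqref{eq:A} with $A\lesssim1/R$. For large $R$, \eqref{eq:q} gives $\norm d_\infty\le t_2/2$. By Lemma \ref{lem:scalar}(c), $\norm{C_j}_2\le2\norm{E_j}_2$. Hence $\norm{C_j-\cC_j}_2+2\norm{E_j}_2\ge\norm{\cC_j}_2\gtrsim a^{-1/2}$.

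\smallskip
{\em Case 4: $1<\beta<2$ and $t_2\ge\sigma a^{1/\beta-3/4}$ for some $\sigma>0$.} Apply Corollary \ref{cor:ripple} with $L=a^{1/\beta}$ and $\eps=\min\{\eps_0,c_0\sigma\}$.

\smallskip
{\em Case 5: $\beta=1$ and $t_2a^{-1/4}\to\infty$.} Apply Corollary \ref{cor:ripple} with $L=a^{3/4}\min\{t_2,1\}$ and $\eps=\min\{\eps_0,c_0\}$.

\smallskip
In every case $\cE_j$ does not tend to zero.\qed

\subsection{Proof of Theorem \ref{thm:rate}}

If $\kappa=1/2$, then $\frac34-\alpha_2-\kappa>0$ by assumption. Otherwise $\beta<\infty$ and $\kappa\le\kappa^*$, so that
\[
\tfrac34-\alpha_2-\kappa\ge\tfrac34-\alpha_2-\kappa^*=\tfrac\beta{\beta+1}\big(\tfrac34-\alpha_2-\tfrac1\beta\big)>0 .
\]
Thus $\rho>0$.

For the upper bound we may assume $\beta<\infty$, since $\kappa=1/2$ for all large $\beta$. If $\kappa=1$, combine \eqref{eq:master} with Proposition \ref{prop:D}(i). If $\kappa<1$, then $\beta>1$ and $\kappa\ge\kappa^*$. For $L=a^\kappa$ the latter inequality says that
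\[
L^\beta/a\le t_2a^{3/4}/L=2^{-j(3/4-\alpha_2-\kappa)}\le1 .
\]
So Proposition \ref{prop:D}(ii) applies. In both cases $\cE_j\lesssim2^{-j\rho(1-\delta)}$ for every small $\delta>0$.

For the lower bound, we exhibit one signal for each of the two terms in $\rho$. Since $\norm{Z_j}_2\le\norm{E_j}_2+\norm{E_{j+1}}_2$, Proposition \ref{prop:jump} gives a signal with a smooth curve for which
\begin{equation}\label{eq:floor}
\cE_j+\cE_{j+1}\gtrsim t_{1,j}2^{-j/2}\qquad\text{for infinitely many }j .
\end{equation}
This accounts for $\frac12-\alpha_1$. If $\kappa=1/2$, Proposition \ref{prop:tilt} accounts for the second term. If $\kappa>1/2$, put $L=ja^\kappa$ and $\eps=c_0t_2a^{3/4}/L$. Then $\eps\to0$, and $\kappa\le\kappa^*$ gives $\eps aL^{-\beta}\le c_0j^{-\beta-1}$. Corollary \ref{cor:ripple} now yields a curve in $\Gamma^\beta$ with $\cE_j\gtrsim j^{-1}2^{-j(3/4-\alpha_2-\kappa)}$ infinitely often.

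Finally, let the thresholds be arbitrary. If $t_{1,j}\to\infty$ and $t_{1,j}=o(2^{j/2})$, then \eqref{eq:floor} still holds and gives $\limsup_j2^{j/2}\cE_j=\infty$. Otherwise Case 1 or Case 2 above applies.\qed

\section{Separation of the Wavefront Sets}\label{sec:WF}

\subsection{A Synthesis Lemma}

The following is a variant of \cite[Lemma 7.1]{Kut14}.

\begin{lemma}\label{lem:synth}
Let $u=\sum_jF_j\star\sum_{\eta\in\cT_j}c_{j,\eta}\gamma_\eta$, where $\cT_j\subset\Delta_j^*$ and $\norm{c_j}_2\lesssim2^{j/2}$. Suppose that some neighborhood of $(x,\theta)$ contains no pair $(b_\eta,\theta_\eta)$, $\eta\in\cT_j$, for all large $j$. Then $(x,\theta)\notin WF(u)$. Similarly, a sum of this kind formed with wavelets is smooth near $x$ if its centers eventually avoid a neighborhood of $x$.
\end{lemma}

\begin{proof}
Finitely many scales contribute a smooth function. By \eqref{eq:decay}, or its analogue for wavelets, the atoms centered at a fixed distance from $x$ contribute a function which is smooth near $x$. The remaining curvelets have orientations at a fixed distance from $\theta$. Their sum belongs to $H^{-1}$, and its Fourier transform vanishes in a double cone around $\theta$. So it has no wavefront set in that orientation.
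\end{proof}

\subsection{Proof of Theorem \ref{thm:WF}}

{\em Parts {\rm(i)} and {\rm(ii)}.} For large $j$, every $\lambda\in\cT_{1,j}$ satisfies $|p_\lambda|\ge t_1/2$. So $\cT_{1,j}\subset\cS_{1,j}$ by \eqref{eq:clusters}. If $\alpha_2>\alpha_1-1/4$, then \eqref{eq:E} gives $\norm z_\infty=o(t_2)$. Every $\eta\in\cT_{2,j}$ then satisfies $|d_\eta|\ge t_2/2$, and so $\cT_{2,j}\subset\cS_{2,j}$. As the parameter $\delta$ in the clusters is arbitrarily small, the distance estimates follow. Lemma \ref{lem:synth} then gives $WF(\tilde P)\subset WF(\cP)$ and, in case (ii), $WF(\tilde C)\subset WF(\cC)$.

For the reverse inclusions, note that $\sum_j\cE_j<\infty$ by Theorem \ref{thm:rate}. Also $\cP-\sum_{j\ge j_0}F_j\star\cP_j$ is band-limited, and the same is true for $\cC$. Hence $\tilde P-\cP$ and $\tilde C-\cC$ belong to $H^{-1/2}_{\rm loc}$.

Now $|x|^{-3/2}$ is not in $H^{-1/2}$ near $0$, because $\int_{|\xi|>1}|\xi|^{-2}d\xi=\infty$. By rotation invariance, it fails to be microlocally in $H^{-1/2}$ at $0$ in every orientation. Similarly, $\cC$ is not in $H^{-1/2}$ near any point of the curve. Indeed, in suitable smooth coordinates it equals $\delta_0(x_1)w(x_2)$ with $w>0$, and $\int\br{\xi_1}^{-1}d\xi_1=\infty$. Since $\cC$ is microlocally smooth in all other orientations, the failure occurs in the normal one. Adding an element of $H^{-1/2}_{\rm loc}$ cannot remove these singularities. Therefore $WF(\cP)\subset WF(\tilde P)$ and $WF(\cC)\subset WF(\tilde C)$.

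\smallskip
{\em Part {\rm(iii)}.} Choose $y$ off the curve as in Proposition \ref{prop:jump}. Let
\[
\cN_j=\{\eta\in\Delta_j^*:|b_\eta-y|\le a^{1/4}\},\qquad C_j'=\sum_{\eta\in\cN_j}H_{t_2}(d_\eta+z_\eta)\gamma_\eta,\qquad\tilde C'=\sum_jF_j\star C_j' .
\]
By \eqref{eq:decay} and \eqref{eq:z}, $d$ is negligible on $\cN_j$ and $z$ is negligible off $\cN_j$. Moreover, \eqref{eq:z} gives $\norm z_r^r\lesssim a^{-1/2-r/4}$ for $0<r\le1$. Lemma \ref{lem:scalar}(a), with the roles of $d$ and $z$ exchanged, now yields
\[
\norm{C_j'-E_j}_2\le\norm{\min\{|z|,t_2\}}_2+O(a^N)\lesssim t_2^{1-r/2}a^{-1/4-r/8}+a^N .
\]
Since $\alpha_2+1/4<\alpha_1$, this is $o(t_1)$ for small $r$. Hence $\norm{\Pi_j\tilde C'-Z_j}_2=o(t_1)$. By Proposition \ref{prop:jump}, $\norm{\Pi_j\tilde C'}_2$ is unbounded, so $\tilde C'\notin L^2$.

Outside any neighborhood of $y$, $\tilde C'$ is square integrable by \eqref{eq:decay}. So it is singular at $y$. The coefficients defining $\tilde C-\tilde C'$ are negligible, except for those of atoms centered within $a^{1/4}$ of the curve. By \eqref{eq:decay}, $\tilde C-\tilde C'$ is smooth near $y$. Thus $\tilde C$ is singular at $y$.\qed

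\subsection{Proof of Theorem \ref{thm:l1}}

{\em Part {\rm(i)}.} Take $\delta=1/16$ in the clusters. We claim that
\begin{equation}\label{eq:coh}
\sup_\eta\sum_{\lambda\in\cS_{1,j}}|\ip{\psi_\lambda}{\gamma_\eta}|+\sup_\lambda\sum_{\eta\in\cS_{2,j}}|\ip{\psi_\lambda}{\gamma_\eta}|\lesssim a^{1/4-2\delta}=a^{1/8}.
\end{equation}
Only scales within $2$ of $j$ occur, so \eqref{eq:cross} is available. The first sum has $O(a^{-2\delta})$ terms, each $O(a^{1/4})$. In the second sum, the terms with $|b_\eta-b_\lambda|>a^{1/2-\delta}$ contribute $O(a^N)$. For each other term there is an $s$ with
\[
|\tau(s)-b_\lambda|\le2a^{1/2-\delta},\qquad|\tau'(s)\cdot n_\eta|\le a^{1/2-2\delta}.
\]
The curve is a finite union of bi-Lipschitz arcs. So the first condition confines $s$ to $O(1)$ intervals of length $O(a^{1/2-\delta})$, and the second then leaves $O(a^{-2\delta})$ orientations. Each orientation contributes $O(a^{1/4})$. This proves \eqref{eq:coh}.

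We conclude as in \cite[Section 2]{DK13}. Let $g=W_j^\star-\cP_j=\cC_j-C_j^\star$, and let $u$ and $v$ be its wavelet and curvelet coefficients. By minimality, $\norm{p+u}_1+\norm{d-v}_1\le\norm p_1+\norm d_1<\infty$. Thus $u,v\in\ell_1$, and the triangle inequality gives
\[
\norm u_1+\norm v_1\le2\big(\norm{1_{\cS_{1,j}}u}_1+\norm{1_{\cS_{2,j}}v}_1\big)+2\big(\norm{1_{\cS_{1,j}^c}p}_1+\norm{1_{\cS_{2,j}^c}d}_1\big).
\]
Expanding $g$ in the other frame and using \eqref{eq:coh}, we see that the first bracket is $\lesssim a^{1/8}(\norm u_1+\norm v_1)$. The second bracket is $O(a^N)$ by \eqref{eq:clusters}. Hence $\norm g_2\le\norm u_1=O(a^N)$. The sum over $j$ of the filtered errors therefore lies in every Sobolev space, which proves (i).

\smallskip
{\em Part {\rm(ii)}.} Apply Proposition \ref{prop:ripple} with $\beta=4/3$, $\delta=1/16$, $\eps=\eps_0$ and $L=\sigma a^{3/4}$, where $0<\sigma<1$ is fixed. Properties (b) and (c) give $\sup_\eta|h_\eta|\lesssim\sigma$ for large $j$. Comparing the minimizer with the feasible pair $(f_j,0)$ gives
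\[
\sum_\eta|\ip{C_j^\star}{\gamma_\eta}|\le\norm p_1+\norm q_1\lesssim1/a .
\]
So $|\ip{C_j^\star}h|\lesssim\sigma/a$, while $|\ip{\cC_j}h|\gtrsim\eps_0/a$. For large $j$ these constants depend neither on $\sigma$ nor on $\cP$. For small $\sigma$ we obtain $\norm{C_j^\star-\cC_j}_2\gtrsim a^{-1/2}$ for infinitely many $j$.\qed

\section{Proofs}\label{sec:proofs}

We use the following standard consequence of integration by parts. Suppose that $\chi$ ranges over a bounded subset of $C_c^\infty$, and that a real phase $\Phi$ satisfies $|\Phi'|\ge m\ge1$ and $|\Phi^{(k)}|\lesssim1$ for $k\ge2$ on the support of $\chi$. Then
\begin{equation}\label{eq:ibp}
\Big|\int\chi e^{i\Phi}\Big|\lesssim m^{-N}.
\end{equation}

\subsection{Proof of Lemma \ref{lem:osc}}

Split the integral by a smooth partition of unity into $O(a^{-1/2})$ pieces, supported on intervals of length $O(\sqrt a)$. If an interval is not contained in $J_\eta$, then $|\tau(s)-b_\eta|_\eta\gtrsim a^{-\delta}\br{b_\eta}$ on it. The corresponding piece is negligible by \eqref{eq:decay}.

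If an interval is contained in $J_\eta$, then $|b_\eta|\lesssim1$. Write $g_\eta$ as an inverse Fourier transform, and substitute $s=s_0+\sqrt a\,\sigma$. As a function of $\sigma$, the phase $\varpi s+\xi\cdot\tau(s)$ has first derivative of modulus at least $a^{-\delta}$. Its derivatives of order $k\ge2$ are $O(a^{k/2-1})$. By \eqref{eq:ibp} and $\norm{\hat g_\eta}_1\lesssim a^{-3/4}$, this piece is negligible as well.\qed

\subsection{Proof of Lemma \ref{lem:arc}}

Denote the integral by $u_\eta$, and put $m_\eta=L|T'(s_0)\cdot n_\eta|/a$. Since $L^2\le a$, Taylor's formula gives $|T(s)-T(s_0)|_\eta\lesssim\br{m_\eta}$ on $I$. By \eqref{eq:decay},
\[
|u_\eta|\lesssim La^{-3/4}\br{m_\eta}^{2N}\br{|T(s_0)-b_\eta|_\eta}^{-2N}.
\]
Next write $\tilde\gamma_\eta$ as an inverse Fourier transform and substitute $s=s_0+L\sigma$. By \eqref{eq:supp}, the phase $\xi\cdot T(s)$ has $\sigma$-derivative of modulus at least $m_\eta/16-O(1)$. Its higher derivatives are $O(L^2/a)=O(1)$. So \eqref{eq:ibp} gives $|u_\eta|\lesssim La^{-3/4}\br{m_\eta}^{-4N}$. The geometric mean of the two bounds is
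\[
|u_\eta|\lesssim La^{-3/4}\br{m_\eta}^{-N}\br{|T(s_0)-b_\eta|_\eta}^{-N}.
\]
For $R\ge1$, the number of orientations with $m_\eta\le R$ is $O(R\sqrt a/L)$. Taking $Nr\ge3$ and summing first over positions, then over orientations, proves \eqref{eq:arc}.

If $L=a$ and $T$ is Lipschitz, then $|T(s)-T(s_0)|_\eta\lesssim1$ on $I$. Hence $|u_\eta|\lesssim a^{1/4}\br{|T(s_0)-b_\eta|_\eta}^{-N}$. Summing over positions and over all $O(a^{-1/2})$ orientations gives \eqref{eq:arc} again.\qed

\subsection{A Family of Curves}

Both remaining constructions perturb one fixed curve. Identify $\bT$ with $[-\frac12,\frac12)$. Fix a simple curve $\tau^*\in\Gamma^\infty$ with $\tau^*(s)=(s,0)$ for $|s|\le\frac14$, whose remaining part avoids $(-\frac14,\frac14)\times(-1,1)$. Call $g\in C^1$ {\em admissible} if it is supported in $[-\frac18,\frac18]$ and $\norm g_\infty+\norm{g'}_\infty\le\frac12$. The curves
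\[
\tau_g=\tau^*+(0,g)
\]
with admissible $g$ are simple, have nonvanishing derivative, and satisfy \eqref{eq:A} with a common constant.

\subsection{Proof of Proposition \ref{prop:ripple}}

Fix a nonzero $\chi\in C_c^\infty(-\frac18,\frac18)$ with $0\le\chi\le1$, and let $r_j(s)=\eps a\chi(s)\sin(s/L)$. We first prove the following claim.

\smallskip
{\em Let $g_0$ be smooth and admissible. For all sufficiently large $j\in\cJ$ there are $h$ and $\cS$ such that {\rm(a)--(c)} hold for $\tau_g$ whenever $g$ is admissible and}
\begin{equation}\label{eq:near}
\norm{g-g_0-r_j}_\infty\le\eps^2a .
\end{equation}
{\em The constants in {\rm(a)} and {\rm(c)} do not depend on $g_0$ or $g$.}

\smallskip
The meaning of ``sufficiently large'', and the terms $o(1)$ and $O(a^N)$ below, may depend on $g_0$. Write $\tau_0=\tau_{g_0}$, and let $\cC^0$, $d^0$ and $J_\eta$ refer to this curve. Define
\begin{gather*}
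h(x)=a\int\chi(s)\sin(s/L)\,(\partial_2F_j)(x-\tau_0(s))\,ds,\\
\cS=\{\eta\in\Delta_j^*:|\tau_0'(s)\cdot n_\eta|\le a/(32L)\text{ for some }s\in J_\eta\}.
\end{gather*}
Then $h_\eta=-\int\chi(s)\sin(s/L)\,a\partial_2\tilde\gamma_\eta(\tau_0(s))\,ds$. Since $\tau_0$ is simple, $J_\eta$ lies in an interval of length $O(a^{1/2-\delta})$. On that interval $\tau_0'$ varies by $o(a/L)$, because $a/L\ge a^{1/2-2\delta}$.

\smallskip
{\em Step 1: proof of {\rm(b)}.} Let $\eta\in\cS$, $s\in J_\eta$ and $\xi\in\supp\hat\gamma_\eta$. By \eqref{eq:supp},
\[
|\xi\cdot\tau_0'(s)|\le\frac{1+o(1)}{4L}+O(a^{-1/2})\le\frac1{2L}.
\]
Lemma \ref{lem:osc} with $\varpi=\pm1/L$ shows that $h_\eta$ is negligible on $\cS$. Since $\eps\ge a^B$, this gives (b).

\smallskip
{\em Step 2: proof of {\rm(c)}.} Both $h_\eta$ and $d_\eta$ vanish off $\Delta_j^*$. Let $\eta\in\Delta_j^*\setminus\cS$. Then $|\xi\cdot\tau_0'(s)|\ge1/(512L)-O(a^{-1/2})$ on $J_\eta$. So $d^0$ is negligible off $\cS$ by Lemma \ref{lem:osc}. If $J_\eta$ is nonempty, then on the interval containing it the function $\tau_0\cdot n_\eta$ is monotone, with derivative of modulus at least $a/(64L)$. Off $J_\eta$ we have $|\tau_0(s)-b_\eta|_\eta\ge a^{-\delta}$. Consequently, for a fixed $N\ge1/\delta$,
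\[
\int_\bT\br{|\tau_0(s)-b_\eta|_\eta}^{-N}ds\le128L+a\lesssim L .
\]
By \eqref{eq:decay}, $|h_\eta|\lesssim La^{-3/4}$. Since $|\tau_g-\tau_0|\le2\eps a$, the mean value theorem and \eqref{eq:decay} also give $|d_\eta-d_\eta^0|\lesssim\eps La^{-3/4}$. This proves (c).

\smallskip
{\em Step 3: proof of {\rm(a)}.} We have $|h|\lesssim M_{\cC^0}$, so $\norm h_2\lesssim a^{-1/2}$. For a lower bound, let $|s_0|\le\frac18$ and $|u|\le1$, and substitute $s=s_0+a\sigma$ in the definition of $h$. Since $a/L\to0$, we get, uniformly in $s_0$ and $u$,
\[
a\,h\big(\tau_0(s_0)+(0,au)\big)=\chi(s_0)\sin(s_0/L)\,K_m'(u)+o(1),\qquad m=g_0'(s_0),
\]
where $K_m(u)=\int F_0(-\sigma,u-m\sigma)\,d\sigma$. The Fourier transform of $K_m$ is $U(|\zeta|\sqrt{1+m^2})$. So $K_m$ is entire and nonconstant, and $\int_{-1}^1|K_m'|^2du$ is bounded below for $|m|\le1$. Integrating over $s_0$ and $u$, with Jacobian $a$, we obtain $\norm h_2^2\gtrsim1/a$, with a constant independent of $g_0$.

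Taylor's formula and \eqref{eq:near} give
\[
|\cC_j-\cC_j^0+\eps h|\lesssim\eps^2M_{\cC^0}.
\]
By Steps 1 and 2, $\ip{\cC_j^0}h=\sum_\eta d_\eta^0h_\eta=O(a^N)$. Therefore
\[
\ip{\cC_j}h=-\eps\norm h_2^2+O(\eps^2/a)+O(a^N),
\]
where the constant in $O(\eps^2/a)$ does not depend on $g_0$. For small $\eps_0$ this proves (a), and the claim follows.

\smallskip
{\em Step 4: superposition.} Note that $\norm{r_j}_\infty+\norm{r_j'}_\infty\to0$. Choose $j_1<j_2<\cdots$ in $\cJ$ inductively, with $j_n$ so large that the claim applies to $g_0=\sum_{m<n}r_{j_m}$, and that
\[
\norm{r_{j_n}}_\infty+\norm{r_{j_n}'}_\infty\le2^{-n-1},\qquad\norm{r_{j_n}}_\infty\le2^{-n}\eps_{j_m}^2a_{j_m}\quad(m<n).
\]
Then $g=\sum_nr_{j_n}$ is admissible and satisfies \eqref{eq:near} at every $j_n$.

It remains to check that $g\in C^\beta$. If $\eps a=o(L^\beta)$, then $\norm{r_j}_{C^\beta}\lesssim\eps aL^{-\beta}\to0$, and we can make these norms summable along $(j_n)$. If $1<\beta<2$ and $\eps a=O(L^\beta)$, we also require $L_{j_{n+1}}\le L_{j_n}/2$. Then
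\[
|g'(s)-g'(s')|\lesssim\sum_n\min\{L_{j_n}^{\beta-1},\,|s-s'|L_{j_n}^{\beta-2}\}\lesssim|s-s'|^{\beta-1}.
\]
In both cases $\tau_g\in\Gamma^\beta$.\qed

\subsection{Proof of Proposition \ref{prop:tilt}}

Let $\cP=|x-(0,5)|^{-3/2}$. It suffices to prove the following claim.

\smallskip
{\em Let $I\subset(-\frac18,\frac18)$ be an interval. There is $c_I>0$ such that, for every large odd $j$, there is an affine function $l_j$ with coefficients $O(\sqrt a)$ for which $\cE_j\ge c_It_2a^{1/4}$ holds for every curve $\tau_g$ with $g$ admissible and $g=l_j$ on $I$.}

\smallskip
Indeed, take intervals $I_n$ and cutoff functions $\chi_n$ with disjoint supports in $(-\frac18,\frac18)$, with $\chi_n=1$ on $I_n$. Choose increasing odd $j_n$ so large that the claim applies to $I_n$, that $c_{I_n}\ge1/j_n$, and that $\norm{\chi_nl_{j_n}}_{C^n}\le2^{-n-2}$. Then $g=\sum_n\chi_nl_{j_n}$ is smooth and admissible, and $\tau_g$ is the required curve.

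To prove the claim, put $a'=a/2$, $\vartheta=\vartheta_{j+1}=\pi\sqrt{a'}$ and $\theta=\pi/2+\vartheta$. Let $\Delta'$ be the set of curvelet indices of scale $j+1$ and orientation $\theta$. These are parametrized by $k\in\bZ^2$.

\smallskip
{\em Step 1: test atoms.} Fix nonzero bump functions $U_1\ge0$ and $V_1\ge0$, supported in $(1,2)$ and $(0,1)$, respectively. For $\eta\in\Delta'$ define
\[
\hat\varphi_\eta(\xi)=(a')^{3/4}U_1(a'|\xi|)\,V_1\Big(\frac{\omega-\theta}\vartheta\Big)e^{-ib_\eta\cdot\xi}.
\]
These functions obey \eqref{eq:decay} and are orthogonal to $\cC_j$. They are also orthogonal to all curvelets, except for those in $\Delta'$, those of scale $j+1$ and orientation $\theta+\vartheta$, and those of scale $j+2$. In polar coordinates one finds that $\ip{\gamma_\eta}{\varphi_\eta}=c_1$ is a positive constant. For $\eta,\eta'\in\Delta'$, \eqref{eq:decay} gives
\begin{equation}\label{eq:gram}
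|\ip{\gamma_{\eta'}}{\varphi_\eta}|+|\ip{\varphi_{\eta'}}{\varphi_\eta}|\le c_2\br{k_2-k_2'}^{-2}.
\end{equation}
Fix an integer $Q$ with $c_2\sum_{m\ne0}(Qm)^{-2}\le c_1/4$. Since $\pi$ is irrational, we can fix $u_0>0$ such that
\begin{equation}\label{eq:dio}
|m_1-\tfrac\pi4m_2|>3u_0\qquad\text{for all }(m_1,m_2)\in\bZ^2\setminus\{0\}\text{ with }|m_2|<Q .
\end{equation}

\smallskip
{\em Step 2: the direction of the segment.} For $0<v<1$ put $\phi=\theta-v\vartheta$ and $\nu=(\cos\phi,\sin\phi)$. Let $l_j(s)=y-s\cot\phi$, with $0\le y\le a$ to be chosen. Its graph is a line with normal $\nu$ and slope $O(\sqrt a)$. Let $\cL=\int_\bR\delta_{(s,l_j(s))}ds$. For $\eta$ of scale $j+1$, the Fourier slice formula gives
\[
\int\tilde\gamma_\eta\,d\cL=\sin\phi\;(a')^{-1/4}\,V\Big(\frac{\phi-\theta_\eta}\vartheta\Big)K(u_\eta),\qquad u_\eta=\frac{\nu\cdot b_\eta-y\sin\phi}{a'},
\]
where $K(u)=\frac1{4\pi}\int U(2|r|)U(|r|)e^{iru}dr$. This vanishes for $\theta_\eta=\theta+\vartheta$. The function $K$ is real, tends to zero at infinity, and satisfies $|K(u)|<K(0)$ for $u\ne0$. Fix $\Theta$ and $0<u_1<u_0$ such that
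\[
\max\Big\{\tfrac12K(0),\ \sup_{|u|\ge u_0}|K(u)|\Big\}<\Theta<\min_{|u|\le u_1}K(u).
\]
Since $t_2a^{1/4}\to0$, the intermediate value theorem provides $v$ with $\sin\phi\,(a')^{-1/4}V(v)\Theta=t_2$. As $V>0$ on $[0,1)$, we have $v\to1$ as $j\to\infty$. For $\eta\in\Delta'$ we now have
\begin{equation}\label{eq:u}
\int\tilde\gamma_\eta\,d\cL=\frac{t_2}\Theta K(u_\eta),\qquad u_\eta=k_1\cos(v\vartheta)-k_2\frac{\sin(v\vartheta)}{4\sqrt{a'}}-\frac{y\sin\phi}{a'} .
\end{equation}
The factors multiplying $k_1$ and $-k_2$ tend to $1$ and $\pi/4$. By \eqref{eq:dio}, for large $j$, two distinct indices in $\Delta'$ with $|u_\eta|,|u_{\eta'}|\le u_0$ therefore satisfy $|k_2-k_2'|\ge Q$.

\smallskip
{\em Step 3: the position of the segment.} Let $I''\subset I'\subset I$ be concentric intervals of lengths $|I|/4$ and $|I|/2$. Put $\Omega'=I'\times[-\frac12,\frac12]$ and $\Omega''=I''\times[-\frac12,\frac12]$. Let $y$ run through $[0,a'\cos(v\vartheta)/\sin\phi]$. For each $k_2$, a proportion at least $2u_1$ of these $y$ admits a $k_1$ with $|u_\eta|\le u_1$. If $|k_2|\lesssim a^{-1/2}$, the center $b_\eta$ then lies within $a$ of the line and has first coordinate $-\frac14\sqrt{a'}k_2+O(a)$. By averaging, we can choose $y$ so that $\gtrsim|I|a^{-1/2}$ indices $\eta\in\Delta'$ satisfy $|u_\eta|\le u_1$ and $b_\eta\in\Omega''$.

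\smallskip
{\em Step 4: the error.} The set $\Omega'$ is at a fixed distance from the point singularity and from the support of $\cC-\cL$. By \eqref{eq:decay} and \eqref{eq:z},
\[
d_\eta+z_\eta=\int\tilde\gamma_\eta\,d\cL+O(a^N)\qquad\text{if }b_\eta\in\Omega',
\]
uniformly in $g$. Consider curvelets centered in $\Omega'$. Those of scale $j+2$ are not selected, since $\tilde\gamma_\eta=0$. Those of scale $j+1$ and orientation $\theta+\vartheta$ are not selected either. By \eqref{eq:u}, an index in $\Delta'$ is selected if $|u_\eta|\le u_1$. If it is selected, then $|u_\eta|\le u_0$ and $t_2\le|d_\eta+z_\eta|\le2t_2$. In particular, the selected indices in $\Delta'$ centered in $\Omega'$ are $Q$-separated in $k_2$.

Let $\cN$ be the set of selected indices in $\Delta'$ centered in $\Omega''$. By Step 3, $|\cN|\gtrsim|I|a^{-1/2}$. Put
\[
h=\sum_{\eta\in\cN}\operatorname{sign}(d_\eta+z_\eta)\,\varphi_\eta .
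\]
By \eqref{eq:gram}, $\norm h_2^2\lesssim|\cN|$. The centers belonging to $\cN$ lie within $a$ of the line, and hence at a fixed distance from the complement of $\Omega'$. So curvelets centered outside $\Omega'$ contribute $O(a^N)$ to $\ip{C_j}h$. By \eqref{eq:gram} and the choice of $Q$,
\[
\ip{C_j}h\ge|\cN|\big(c_1t_2-2t_2\cdot\tfrac14c_1\big)-O(a^N)\gtrsim|\cN|\,t_2 .
\]
Since $\ip{\cC_j}h=0$, we conclude that $\norm{C_j-\cC_j}_2\gtrsim t_2|\cN|^{1/2}\gtrsim|I|^{1/2}t_2a^{-1/4}$. This proves the claim.\qed

\end{document}
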